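\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=160mm,height=230mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\V{\mathcal{V}}
\def\E{\mathcal{E}}
\def\Site{\mathcal{S}}
\def\Cat{\mathsf{Cat}}
\def\Lip{\mathsf{Lip}}
\def\s{_{\mathsf{s}}}
\def\cc{_{\mathsf{cc}}}
\def\bbA{\mathbb{A}}
\def\bbB{\mathbb{B}}
\def\bbC{\mathbb{C}}
\def\bbD{\mathbb{D}}
\def\bbN{\mathbb{N}}
\def\bbQ{\mathbb{Q}}
\def\ay{\mathsf{ay}}
\def\y{\mathsf{y}}
\def\wt{\widetilde}
\def\ns{{}^*\!}

\title{Cauchy completion as sheafification:\\ the Lipschitz topos of a quantale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

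\maketitle

\begin{abstract}
We prove that a commutative integral quantale $\V$ is Cauchy-bilateral if and only if the Cauchy completion of $\V$-enriched categories is computed by sheafification. For such a quantale we construct the universal topos in which finite products, finite sums and images of $\V$-categories can be interpreted. Its morphisms between two $\V$-categories turn out to be the Lipschitz maps from the first to the Cauchy completion of the second. For Lawvere's quantale we obtain a coherent topos containing all complete metric spaces and Lipschitz maps as a full subcategory. We determine its points, which are generalised asymptotic cones, and its coherent subtoposes, which include toposes for uniform, H\"older, quasi-isometric and coarse geometry.
\end{abstract}

\section{Introduction}

A quantale is a monoid in the category of complete lattices and supremum-preserving maps, and a quantaloid is its many-object version. Categories enriched in such a base have a Cauchy completion, and two instances of this construction have guided the subject. F.W.~Lawvere [1973] showed that over the quantale $[0,\infty]$ it is the completion of metric spaces. R.F.C.~Walters [1981, 1982] described the sheaves on a site as symmetric Cauchy complete categories over a quantaloid; there, completion adds the gluings of compatible families. Prompted by a question of Betti and Walters [1982], H.~Heymans and I.~Stubbe [2011] isolated a property that both bases have, {\em Cauchy-bilaterality}, which makes completion commute with symmetrisation. The exact condition for completion to preserve symmetry has since been found [Guti\'errez Garc\'{\i}a and H\"ohle, 2025; Stubbe, 2026]. These results show that the two examples behave alike, but they leave a more basic question: {\em is the limit of a Cauchy sequence actually a gluing in some topos, and for which bases is Cauchy completion a sheafification?} The direct approach fails. The quantaloids whose distributors are the relations of a topos satisfy the modular law [Heymans and Stubbe, 2012], which $[0,\infty]$ does not; and the sets valued in a commutative divisible quantale form a topos only when the quantale is a locale [Hu and Shen, 2025].

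In this paper we answer the question for all commutative integral quantales $\V$. We call a functor from $\Cat(\V)$ to a topos a {\em realisation} if it preserves finite products and finite sums, sends fully faithful functors to monomorphisms, and sends dense functors to epimorphisms (Definition \ref{real}). Our main theorem says that some realisation computes the Cauchy completion by global sections if and only if $\V$ is Cauchy-bilateral (Theorem \ref{main}). In that case there is a universal realisation $\bbA\mapsto\wt\bbA$, with values in a coherent topos $\Lip(\V)$ (Theorem \ref{universal}). Here $\wt\bbA$ is the sheaf associated to a presheaf of families of objects of $\bbA$, and
$$\Lip(\V)(\wt\bbA,\wt\bbB)\ \cong\ \{\mbox{Lipschitz maps from $\bbA$ to $\bbB\cc$}\}.$$
Neither completeness nor Lipschitz constants occur in the definition of a realisation; both are produced by the universal property.

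For $\V=[0,\infty]$ we then describe the topos in detail. Lawvere's distributors become relations, compatibly with composition (Proposition \ref{dist}). The points are generalised asymptotic cones (Theorem \ref{points}). The coherent subtoposes correspond bijectively to monoids of control functions (Theorem \ref{sub}), and each nondegenerate one contains the corresponding category of separable complete metric spaces and controlled maps (Theorem \ref{controlled}). So the Lipschitz, H\"older, uniform, quasi-isometric and coarse categories come from five topologies on a single category. In the uniform topos, the sheaf cohomology of a compact metric space is its Alexander--Spanier cohomology (Theorem \ref{coh}). A last section contains examples, one of which shows that commutativity cannot be omitted from the main theorem.

The closest earlier result is due to Figueroa and van den Berg [2021]. They preorder $[0,1]$-valued predicates by an $\varepsilon$-$\delta$ condition, recover complete metric spaces and {\em uniformly continuous} maps as equivalence relations, and embed continuous logic in a Grothendieck topos. The idea of weakening the pointwise order on predicates, and the uniform instance of Theorem \ref{controlled}, are essentially theirs. Dagnino and Pasquali [2024] relate Cauchy completion to unique choice in relational doctrines. Our site is modelled on that of Lawvere's bornological topos [Espa\~nol and Lamb\'an, 2002].

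We use the notations of [Stubbe, 2005] for enriched categories, and standard sheaf theory as in [Mac Lane and Moerdijk, 1992; Johnstone, 2002]. `Topos' always means `Grothendieck topos', and we assume the axiom of choice.

\section{Realisations of quantale-enriched categories}\label{S2}

In this section, after fixing notations, we define realisations and show that every realisation acts on Lipschitz maps.

Throughout, $\V$ is a commutative quantale which is {\em integral}: its unit $1$ is its top element. Its bottom element is $0$, and we equip it with the identity involution. For such a base the condition of [Heymans and Stubbe, 2011] says that $\bigvee_ig_if_i=1$ implies $\bigvee_i(f_i\wedge g_i)^2=1$, their other two premises being automatic. Taking $g_i=1$ for one direction, and using $g_if_i\leq f_i\wedge g_i$ for the other, we can restate it as follows.
\begin{definition}\label{bil}
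The quantale $\V$ is {\em Cauchy-bilateral} if $\bigvee_iu_i=1$ implies $\bigvee_iu_i^2=1$, for every family $(u_i)_i$ in $\V$.
\end{definition}
By iteration it then follows that $\bigvee_iu_i^n=1$ for every $n\geq1$.

A $\V$-category $\bbA$ is a set $\bbA_0$ with elements $\bbA(x,y)\in\V$ such that $\bbA(x,x)=1$ and $\bbA(x,y)\bbA(y,z)\leq\bbA(x,z)$. A functor $F\colon\bbA\to\bbB$ is a function with $\bbA(x,y)\leq\bbB(Fx,Fy)$. It is {\em fully faithful} if equality always holds, and {\em dense} if $\bigvee_x\bbB(y,Fx)\bbB(Fx,y)=1$ for all $y\in\bbB_0$ (cf.\ [Hofmann and Tholen, 2010]). The category $\Cat(\V)$ has finite products, whose homs are meets, and finite sums, with hom $0$ between different summands. We regard a set $I$ as a $\V$-category with hom $0$ between distinct elements, so that every function $I\to\bbA_0$ is a functor $I\to\bbA$. The symmetrisation $\bbA\s$ has homs $\bbA\s(x,y)=\bbA(x,y)\wedge\bbA(y,x)$. Objects with $\bbA\s(x,y)=1$ are isomorphic, and $\bbA$ is skeletal if isomorphic objects are equal.

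A {\em Cauchy presheaf} on $\bbA$ is a function $\phi\colon\bbA_0\to\V$ for which there is a (necessarily unique) $\phi^*\colon\bbA_0\to\V$ with
$$\bbA(x,y)\phi(y)\leq\phi(x),\quad\phi^*(x)\bbA(x,y)\leq\phi^*(y),\quad\phi(x)\phi^*(y)\leq\bbA(x,y),\quad\bigvee_x\phi^*(x)\phi(x)=1.$$
If each of these is of the form $\bbA(-,z)$, then $\bbA$ is Cauchy complete. The Cauchy presheaves on any $\bbA$ form a skeletal Cauchy complete $\V$-category $\bbA\cc$, with $\bbA\cc(\psi,\phi)=\bigvee_x\psi^*(x)\phi(x)$. The Yoneda functor $Y_\bbA\colon\bbA\to\bbA\cc$ is fully faithful and dense.

For functions $e,f\colon I\to\V$ we write
$$e\vdash f\quad\Longleftrightarrow\quad\mbox{there is an $n\geq1$ such that $e(i)^n\leq f(i)$ for all $i\in I$.}$$
This is a preorder in which both the pointwise product $ef$ and the pointwise meet $e\wedge f$ are infima of $e$ and $f$. Given $p\colon J\to I$, we often write $e$ for $e\circ p$, and for $u\colon J\to\V$ we put $(\exists_pu)(i)=\bigvee_{pj=i}u(j)$.

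\begin{definition}
A {\em Lipschitz map} $F\colon\bbA\to\bbB$ is a function $\bbA_0\to\bbB_0$ such that, for some $n\geq1$ and all $x,y$, we have $\bbA\s(x,y)^n\leq\bbB\s(Fx,Fy)$.
\end{definition}
Over $[0,\infty]$ the multiplication is addition and the order is reversed, so for metric spaces this reads $d(Fx,Fy)\leq n\cdot d(x,y)$.

\begin{definition}\label{real}
A {\em realisation} of $\Cat(\V)$ in a topos $\E$ is a functor $T\colon\Cat(\V)\to\E$ which preserves finite products and finite sums, sends fully faithful functors to monomorphisms, and sends dense functors to epimorphisms.
\end{definition}
The same definition applies to the category $\Cat_\kappa(\V)$ of $\V$-categories with at most $\kappa$ objects, for an infinite cardinal $\kappa$, and so do the next two results. A realisation need not preserve equalisers. In fact, the equalisers in $\E$ record the homs:

\begin{lemma}\label{pred}
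Let $T$ be a realisation. There is a unique way to assign a subobject $[e]\subseteq TI$ to each function $e\colon I\to\V$ so that, for all $x,y\colon I\to\bbA$, the equaliser of $Tx$ and $Ty$ is $[\bbA\s(x,y)]$. Moreover:
\begin{enumerate}
\item\label{p1} for $p\colon J\to I$, the inverse image of $[e]$ along $Tp$ is $[e\circ p]$,
\item\label{p2} $[1]=TI$, $[0]=0$, and $[ef]=[e\wedge f]=[e]\cap[f]$,
\item\label{p3} $e\vdash f$ implies $[e]\subseteq[f]$,
\item\label{p4} if $p\colon J\to I$ and $\exists_pu=1$, then $Tp$ restricts to an epimorphism $[u]\to TI$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $E(x,y)$ for the equaliser of $Tx$ and $Ty$. For $e,e'\colon I\to\V$, let $\bbD(e,e')$ be the $\V$-category on $I\times\{0,1\}$ in which the two homs between $(i,0)$ and $(i,1)$ are $e(i)$ and $e'(i)$, and in which the homs between objects over distinct elements of $I$ are $0$. Let $\iota_0,\iota_1\colon I\to\bbD(e,e')$ be the inclusions. If $e=\bbA(x,y)$ and $e'=\bbA(y,x)$, then
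$$\bbD(e,e')\to I\times\bbA\colon\quad(i,0)\mapsto(i,xi),\quad(i,1)\mapsto(i,yi)$$
is fully faithful. Hence $E(x,y)=E(\langle\mathrm{id},x\rangle,\langle\mathrm{id},y\rangle)=E(\iota_0,\iota_1)$ depends only on $e$ and $e'$. Next, $E(x,y)=E(\langle x,y\rangle,\langle y,x\rangle)$, and in $\bbA\times\bbA$ both homs between $\langle x,y\rangle$ and $\langle y,x\rangle$ equal $\bbA\s(x,y)$. So $E(x,y)$ depends only on $\bbA\s(x,y)$. Every $e$ occurs in this way, in $\bbD(e,e)$, and thus $[e]$ is well and uniquely defined.

Statement (\ref{p1}) is clear, and so is $[1]=TI$. We have $[0]=0$ because the injections of $T(I+I)=TI+TI$ are disjoint. Computing an equaliser in $\bbD(e,e)\times\bbD(f,f)$ gives $[e\wedge f]=[e]\cap[f]$; in particular $[-]$ is monotone and $[ef]\subseteq[e]\cap[f]$. For the converse, take the symmetric $\V$-category on $I\times\{0,1,2\}$ which has, over each $i$, hom $e(i)$ between $0$ and $1$, hom $f(i)$ between $1$ and $2$, and hom $e(i)f(i)$ between $0$ and $2$. Then
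$$[e]\cap[f]=E(\iota_0,\iota_1)\cap E(\iota_1,\iota_2)\subseteq E(\iota_0,\iota_2)=[ef].$$
This proves (\ref{p2}). It gives $[e^n]=[e]$, hence (\ref{p3}).

For (\ref{p4}), extend $p$ by the identity and $u$ by $1$ to the set $J+I$. Make this set a $\V$-category $\bbC$ by putting, for $a\neq b$, $\bbC(a,b)=u(a)$ if $pa=pb$ and $\bbC(a,b)=0$ otherwise. Let $\iota\colon J\to\bbC$ and $\sigma\colon I\to\bbC$ be the inclusions. Because $\exists_pu=1$, the functor $\iota$ is dense, so the pullback of $T\iota$ along $T\sigma$ is an epimorphism onto $TI$. Because $p\colon\bbC\to I$ is a retraction of $\sigma$, this pullback is the restriction of $Tp$ to $E(\iota,\sigma p)=[u]$.
\end{proof}

\begin{proposition}\label{quot}
For any realisation $T$, the object $T\bbA$ is the quotient of $T(\bbA_0)$ by the equivalence relation $[\bbA\s]$. Consequently $T$ extends functorially to Lipschitz maps. It inverts both $\bbA\s\to\bbA$ and $Y_\bbA\colon\bbA\to\bbA\cc$.
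\end{proposition}
\begin{proof}
The functor $\bbA_0\to\bbA$ is dense, so $T(\bbA_0)\to T\bbA$ is an epimorphism, and its kernel pair is $[\bbA\s]$ by Lemma \ref{pred}. A Lipschitz map preserves these relations, by (\ref{p1}) and (\ref{p3}) of that lemma. The categories $\bbA$ and $\bbA\s$ give the same relation. Finally, $TY_\bbA$ is both monic and epic.
\end{proof}

In particular, each Lipschitz map $F\colon\bbA\to\bbB\cc$ determines a morphism $(TY_\bbB)^{-1}\circ TF$. This gives a function, natural in $\bbA$ and $\bbB$,
\begin{equation}\label{comp}
\{\mbox{Lipschitz maps }\bbA\to\bbB\cc\}\longrightarrow\E(T\bbA,T\bbB).
\end{equation}
When $\bbA$ is terminal, it sends Cauchy presheaves on $\bbB$ to global sections of $T\bbB$.

\begin{definition}
A realisation $T$ {\em computes Cauchy completion} if $(\bbB\cc)_0\to\E(1,T\bbB)$ is bijective for every $\bbB$. It is {\em separating} if non-isomorphic objects of a $\V$-category $\bbB$ always determine distinct global sections of $T\bbB$.
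\end{definition}

\section{The Lipschitz topos of a quantale}\label{S3}

Here we suppose that $\V$ is Cauchy-bilateral, and turn the rules of Lemma \ref{pred} into a site. Fix an infinite cardinal $\kappa$ such that each family in $\V$ with supremum $1$ has a subfamily of size at most $\kappa$ with supremum $1$. For $[0,\infty]$ we take $\kappa=\aleph_0$.

Let $\Site$ be the essentially small category whose objects are the pairs $(I,e)$, with $|I|\leq\kappa$ and $e\colon I\to\V$, and whose morphisms $p\colon(J,f)\to(I,e)$ are the functions $p\colon J\to I$ with $f\vdash e\circ p$. It has finite limits: the terminal object is a singleton with value $1$, and the pullback of $(J,f)\to(I,e)\leftarrow(K,g)$ is $(J\times_IK,fg)$.

\begin{definition}\label{cover}
A finite, possibly empty, family of morphisms $p_k\colon(J_k,f_k)\to(I,e)$, $1\leq k\leq m$, is a {\em cover} if there are functions $u_0\colon I\to\V$ and $u_k\colon J_k\to\V$, called {\em witnesses}, with
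$$u_0\vee\bigvee_{k}\exists_{p_k}u_k=1,\qquad u_0e\vdash0,\qquad u_ke\vdash f_k\quad(1\leq k\leq m).$$
\end{definition}
For example, a finite partition of $I$ gives a cover, from which one may omit any part on which $e\vdash0$. And if $\exists_pu=1$, then $p\colon(J,ue)\to(I,e)$ is a cover by itself.

\begin{lemma}
The covers form a pretopology on $\Site$.
\end{lemma}
\begin{proof}
Isomorphisms are covers. To pull a cover back along $(K,g)\to(I,e)$, pull back its witnesses: since $g\vdash e$, we have $u_0g\vdash0$ and $u_kg\vdash f_kg$.

Now suppose that each $(J_k,f_k)$ is in turn covered by objects $(K_{kl},g_{kl})$, with witnesses $v_{k0}$ and $v_{kl}$. Put $w_{kl}=v_{kl}u_k$, so that $w_{kl}e\vdash v_{kl}f_k\vdash g_{kl}$. Similarly $v_{k0}u_ke\vdash0$. Choose $n$ such that $(u_0e)^n=0$ and $(v_{k0}u_ke)^n=0$ for all $k$, and put
$$w_0=u_0^n\vee\bigvee_k\exists_{p_k}\big((v_{k0}u_k)^n\big).$$
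Then $w_0e^n=0$, so $w_0e\vdash0$. Over each $i\in I$, the values of $u_0$, of the $v_{k0}u_k$ and of the $w_{kl}$ together have supremum $1$. By Cauchy-bilaterality so do their $n$th powers. Hence $w_0$ and the $w_{kl}$ are witnesses for the composite family.
\end{proof}

\begin{definition}
The {\em Lipschitz topos} $\Lip(\V)$ is the topos of sheaves on $\Site$ for this pretopology.
\end{definition}
The site has finite limits and finite covers, so this topos is coherent. We write $\y$ for the Yoneda embedding of $\Site$ and $\mathsf{a}$ for sheafification. A $\V$-category $\bbA$, of any size, determines a presheaf $P\bbA$ on $\Site$ by
$$P\bbA(I,e)=\{x\colon I\to\bbA_0\}/\!\sim,\qquad x\sim y\ \Longleftrightarrow\ e\vdash\bbA\s(x,y),$$
and we put $\wt\bbA=\mathsf{a}P\bbA$.

\begin{proposition}\label{gen}
Each presheaf $P\bbA$ is separated, and $\bbA\mapsto\wt\bbA$ is a realisation of $\Cat(\V)$. For this realisation $[e]\cong\ay(I,e)$, naturally in $(I,e)\in\Site$; and for $e,f\colon I\to\V$ on any set, $[e]\subseteq[f]$ if and only if $e\vdash f$.
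\end{proposition}
\begin{proof}
Suppose that $x,y\colon I\to\bbA_0$ become equivalent on a cover of $(I,e)$. For large $n$ we have $(u_ke)^n\leq\bbA\s(x,y)$ on each $J_k$, and $(u_0e)^n=0$. Therefore
$$e^n=e^n\Big(u_0^n\vee\bigvee_k\exists_{p_k}(u_k^n)\Big)\leq\bbA\s(x,y),$$
and $P\bbA$ is separated.

Clearly $P$ preserves finite products and sends fully faithful functors to monomorphisms. Let $F\colon\bbA\to\bbB$ be dense, and let $y\colon I\to\bbB_0$ represent an element of $P\bbB(I,e)$. Put $u(i,x)=\bbB\s(yi,Fx)$. By density and the choice of $\kappa$, there is a subset $J\subseteq I\times\bbA_0$ of size at most $\kappa$ with $\exists_pu=1$, where $p\colon J\to I$ is the projection. On the cover $(J,ue)\to(I,e)$, the element $y$ is equivalent to $(i,x)\mapsto Fx$. So $\wt F$ is an epimorphism.

The presheaf $P\emptyset$ has elements only when $I=\emptyset$, and that object is covered by the empty family; so $\wt\emptyset=0$. The map $P\bbA+P\bbB\to P(\bbA+\bbB)$ is locally surjective, by partitioning $I$. It is injective on each summand, and if it identifies an element of $P\bbA(I,e)$ with one of $P\bbB(I,e)$, then $e\vdash0$ and the empty family covers $(I,e)$. Hence it becomes invertible on sheafification, and we have a realisation.

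For $|I|\leq\kappa$, the surjection $\y(I,1)\to PI$ is locally injective. Indeed, if $x,y\colon K\to I$ are equivalent on $(K,g)$, then $g\vdash0$ on the set where they differ, so the set where they agree is a cover. Thus $\ay(I,1)\cong\wt I$. The equaliser of the two maps $\y(I,1)\to P\bbD(e,e)$ is $\y(I,e)$, and sheafifying gives $[e]\cong\ay(I,e)$.

Finally, suppose $[e]\subseteq[f]$. If $|I|\leq\kappa$, this says that $\iota_0$ and $\iota_1$ give the same section of $\wt{\bbD(f,f)}$ over $(I,e)$, so $e\vdash f$ by separatedness. The general case follows, because a failure of $e\vdash f$ is visible on a countable subset of $I$.
\end{proof}

\begin{theorem}\label{universal}
For every topos $\E$, sending a geometric morphism $\gamma\colon\E\to\Lip(\V)$ to the functor $\bbA\mapsto\gamma^*\wt\bbA$ is an equivalence between the category of such geometric morphisms and the category of realisations of $\Cat_\kappa(\V)$ in $\E$.
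\end{theorem}
\begin{proof}
Inverse image functors take realisations to realisations. Since $\Site$ has finite limits, $\gamma\mapsto\gamma^*\ay$ is an equivalence between geometric morphisms $\E\to\Lip(\V)$ and left exact functors $\Site\to\E$ that send covers to jointly epimorphic families [Mac Lane and Moerdijk, 1992, Chapter VII].

Given a realisation $T$, put $M_T(I,e)=[e]$. By Lemma \ref{pred} this is a functor on $\Site$, and it depends functorially on $T$ because $[e]$ is an equaliser. Observe that $T$ preserves equalisers of sets. For if $x,y\colon I\to K$ agree on $I_1$ and differ on its complement $I_2$, then the equaliser of $Tx$ and $Ty$ is a subobject of $TI_1+TI_2$ which restricts to $[1]$ and to $[0]$, so it is $TI_1$. Hence $T(J\times_IK)=TJ\times_{TI}TK$. Inside this object $[fg]$ is the intersection of the inverse images of $[f]$ and $[g]$. So $M_T$ preserves pullbacks, and it clearly preserves the terminal object.

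Consider a cover as in Definition \ref{cover}. By Lemma \ref{pred}(\ref{p4}), the morphisms $[u_k]\to TI$, for $0\leq k\leq m$, are jointly epimorphic. So are their pullbacks $[u_ke]\to[e]$. But $[u_0e]=0$, and $[u_ke]\subseteq[f_k]$ for $k\geq1$. Thus $M_T$ preserves covers and determines a geometric morphism $\gamma_T$.

For $\bbA$ in $\Cat_\kappa(\V)$, the presheaf $P\bbA$ is by definition the coequaliser of the projections
\begin{equation}\label{coeq}
\y(\bbA_0\times\bbA_0,\bbA\s)\rightrightarrows\y(\bbA_0,1).
\end{equation}
Hence $\gamma_T^*\wt\bbA$ is the coequaliser of $[\bbA\s]\rightrightarrows T(\bbA_0)$, which is $T\bbA$ by Proposition \ref{quot}. Conversely, if $T\bbA=\gamma^*\wt\bbA$, then $M_T\cong\gamma^*\ay$ by Proposition \ref{gen}, since $\gamma^*$ preserves equalisers. These isomorphisms are natural, so the two constructions are pseudo-inverse.
\end{proof}

\section{Cauchy completion and sheafification}\label{S4}

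We now compute the sheaves $\wt\bbB$. The key point is that a compatible family for $P\bbB$ generates a Cauchy presheaf, whose representing object is the gluing.

\begin{proposition}\label{glue}
If $\V$ is Cauchy-bilateral and $\bbB$ is Cauchy complete, then $P\bbB(I,1)\to\wt\bbB(I,1)$ is bijective for every set $I$ of size at most $\kappa$.
\end{proposition}
\begin{proof}
As $P\bbB$ is separated, it is a subpresheaf of $\wt\bbB$. Let $\xi\in\wt\bbB(I,1)$. There is a cover $p_k\colon(J_k,f_k)\to(I,1)$ on which $\xi$ is represented by functions $J_k\to\bbB_0$. Let $J$ be the disjoint union of the $J_k$, and write $p$, $f$, $u$ and $y$ for the functions on $J$ given by the $p_k$, the $f_k$, the witnesses $u_k$ and these representatives. We have $u_0\vdash0$ and $u\vdash f$. The representatives agree on pullbacks, so on $J\times_IJ$ we have $f(j)f(j')\vdash\bbB\s(yj,yj')$. By Cauchy-bilaterality we may replace all witnesses by a common power, and so arrange that
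$$u_0=0,\qquad\exists_pu=1,\qquad u(j)u(j')\leq\bbB(yj,yj')\ \mbox{ whenever }pj=pj'.$$
For $i\in I$ put
$$\phi_i(b)=\bigvee_{pj=i}\bbB(b,yj)u(j),\qquad\phi_i^*(b)=\bigvee_{pj=i}u(j)\bbB(yj,b).$$
The two action inequalities are clear, and the previous display gives $\phi_i(b)\phi_i^*(b')\leq\bbB(b,b')$. Furthermore $\bigvee_b\phi_i^*(b)\phi_i(b)\geq\bigvee_{pj=i}u(j)^2=1$. So $\phi_i$ is a Cauchy presheaf, and there is an object $zi$ with $\phi_i=\bbB(-,zi)$ and $\phi_i^*=\bbB(zi,-)$. In particular $u(j)\leq\bbB\s(yj,zpj)$ for all $j$. Thus $z$ and $\xi$ agree on the cover formed by the $(J_k,u_k)\to(I,1)$, and therefore $z$ represents $\xi$.
\end{proof}

\begin{theorem}\label{main}
For a commutative integral quantale $\V$, the following conditions are equivalent:
\begin{enumerate}
\item\label{m1} $\V$ is Cauchy-bilateral,
\item\label{m2} $\Cat(\V)$ has a separating realisation,
\item\label{m3} $\Cat(\V)$ has a realisation which computes Cauchy completion,
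\item\label{m4} $\Cat(\V)$ has a realisation $T$ for which \eqref{comp} is a bijection between Lipschitz maps $\bbA\to\bbB\cc$ and morphisms $T\bbA\to T\bbB$, for all $\bbA$ and $\bbB$.
\end{enumerate}
When they hold, the realisation $\bbA\mapsto\wt\bbA$ in $\Lip(\V)$ has all three properties.
\end{theorem}
\begin{proof}
$(\ref{m1}\Rightarrow\ref{m4})$ Replacing $\bbB$ by $\bbB\cc$, we may suppose that $\bbB$ is skeletal and Cauchy complete. Morphisms $\wt\bbA\to\wt\bbB$ correspond to natural transformations $\theta\colon P\bbA\to\wt\bbB$. Every element of $P\bbA(I,e)$ is the restriction of an element of $P\bbA(I,1)$, so by Proposition \ref{glue} each $\theta$ takes its values in $P\bbB$. Its component at the terminal object gives a function $F\colon\bbA_0\to\bbB_0$. Since $P\bbB(I,1)=\bbB_0^I$, naturality with respect to the elements of $I$ shows that $\theta$ is composition with $F$ on $(I,1)$. It is therefore composition with $F$ on every $(I,e)$.

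Suppose that $F$ is not Lipschitz. For each $n\geq1$ choose $x_n,y_n$ with $\bbA\s(x_n,y_n)^n\not\leq\bbB\s(Fx_n,Fy_n)$, and put $e(n)=\bbA\s(x_n,y_n)$. Then $x\sim y$ on $(\bbN,e)$ but $Fx\not\sim Fy$, which is impossible. So $\theta$ is induced by a Lipschitz map, and that map is clearly unique.

$(\ref{m4}\Rightarrow\ref{m3})$ Take $\bbA$ terminal.

$(\ref{m3}\Rightarrow\ref{m2})$ Non-isomorphic objects represent distinct Cauchy presheaves.

$(\ref{m2}\Rightarrow\ref{m1})$ Let $T$ be separating, let $u\colon J\to\V$ have supremum $1$, and put $c=\bigvee_ju(j)^2$. Regard $c$ as a function on a singleton. Since $u\vdash c$ on $J$, the morphism $[u]\to1$ factors through $[c]\subseteq1$. It is an epimorphism by Lemma \ref{pred}(\ref{p4}), so $[c]=1$. The two objects of $\bbD(c,c)$ thus determine the same global section. They are therefore isomorphic, which means that $c=1$.
\end{proof}

\begin{corollary}\label{full}
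If $\V$ is Cauchy-bilateral, then the skeletal, symmetric, Cauchy complete $\V$-categories and their Lipschitz maps form a full subcategory of the coherent topos $\Lip(\V)$.
\end{corollary}

For the bases considered here, Theorem \ref{main} also explains why completion commutes with symmetrisation. The categories $\bbA\s$ and $\bbA$ present the same sheaf. Taking global sections shows that $(\bbA\s)\cc\to\bbA\cc$ is bijective on objects, and this map underlies the comparison functor of [Heymans and Stubbe, 2011].

\section{The topos of metric spaces}\label{S5}

In this section $\V=[0,\infty]$ and $\kappa=\aleph_0$, and we abbreviate $\Lip(\V)$ to $\Lip$. {\em The symbols $\leq$, $0$, $+$ and $\inf$ now have their numerical meaning.} Thus $r\vdash s$ means that $s\leq nr$ for some $n$, the function $\exists_pf$ is the infimum of $f$ on the fibres of $p$, and $[0]=TI$ while $[\infty]$ is the initial object. Metric spaces are symmetric and may have infinite distances. By Corollary \ref{full}, all complete metric spaces and Lipschitz maps, without any bound on size, form a full subcategory of $\Lip$.

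\begin{lemma}\label{image}
For any realisation, any $p\colon J\to I$ and any $f\colon J\to[0,\infty]$, the image of $[f]$ in $TI$ is $[\exists_pf]$. In particular $[\min(r,s)]=[r]\cup[s]$.
\end{lemma}
\begin{proof}
Put $m=\exists_pf$. The image lies in $[m]$ because $f\vdash m$. For the converse, partition $I$ according to whether $m$ is $0$, positive and finite, or $\infty$; as $T$ preserves finite sums, we may treat the parts separately. On the first part apply Lemma \ref{pred}(\ref{p4}). On the second choose a section $\sigma$ of $p$ with $f\circ\sigma\leq2m$; then $T\sigma$ maps $[m]$ into $[f]$. On the third $[m]$ is initial. The last claim is the case $J=I+I$.
\end{proof}

\begin{proposition}\label{dist}
Each distributor $\Phi$ from a metric space $X$ to a metric space $Y$ determines a relation $\wt\Phi\subseteq\wt Y\times\wt X$ in $\Lip$. This assignment preserves identities, composition, involution, finite meets and finite joins; and $\wt\Phi\subseteq\wt\Psi$ if and only if $\Psi\leq n\Phi$ for some $n$.
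\end{proposition}
\begin{proof}
The action inequalities and Lemma \ref{pred} show that $[\Phi]$ is saturated for the equivalence relations $[d_X]$ and $[d_Y]$. It therefore descends to a relation $\wt\Phi$, and $[d_X]$ descends to the diagonal. Composition of distributors is given by $\inf_y(\Psi(z,y)+\Phi(y,x))$. By Lemmas \ref{pred} and \ref{image}, sums and maxima become intersections, infima become images, and minima become unions. The last claim follows from Proposition \ref{gen}.
\end{proof}
So, up to multiplicative constants, Lawvere's calculus of distributors is part of the calculus of relations of a topos.

Next we determine the points of $\Lip$. By a {\em nonstandard extension} we mean a functor $I\mapsto\ns I$ from countable sets to sets which preserves finite products and finite sums (cf.\ [Kock and Mikkelsen, 1974]); ultrapowers are examples. Because subsets are summands and surjections split, such a functor preserves finite limits, images and complements, so that first-order statements transfer along it. A {\em scale} is a subset $N\subseteq\ns\bbQ_{\geq0}$ which contains a nonzero element, is downward closed, and is closed under doubling. For $r\colon I\to[0,\infty]$, let $r'$ denote any function with values in $D=\bbQ_{\geq0}\cup\{\infty\}$ such that $r\leq r'\leq2r$. For a countable $[0,\infty]$-category $\bbA$ with symmetrised distance $d$, put
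$$\mathrm{Cone}_N(\bbA)=\ns\bbA_0/\!\approx,\qquad x\approx y\ \Longleftrightarrow\ \ns d'(x,y)\in N.$$
By transfer, $\approx$ is an equivalence relation that does not depend on the choice of $d'$. If the extension is an ultrapower and $N$ consists of the $t$ for which $t/\lambda$ is infinitesimal, for a fixed infinite $\lambda$, we get the set underlying the asymptotic cones of [van den Dries and Wilkie, 1984], for all base points at once.

\begin{theorem}\label{points}
Up to isomorphism, the functors $\mathrm{Cone}_N$, for all nonstandard extensions and all scales, are precisely the realisations of $\Cat_{\aleph_0}([0,\infty])$ in the topos of sets. They are therefore precisely the points of $\Lip$.
\end{theorem}
\begin{proof}
By transfer, $\mathrm{Cone}_N$ preserves finite products and finite sums, and sends fully faithful functors to injections. For a dense $F\colon\bbA\to\bbB$, choose $g\colon\bbB_0\times\bbQ_{>0}\to\bbA_0$ with $d(y,Fg(y,\varepsilon))\leq\varepsilon$. Evaluating $\ns g$ at a nonzero $\varepsilon\in N$ shows that $\mathrm{Cone}_N(F)$ is surjective.

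Conversely, let $T$ be a realisation in sets. Its restriction to countable sets is a nonstandard extension. Let $N=[t]\subseteq\ns D$, where $t\colon D\to[0,\infty]$ is the inclusion. By Lemma \ref{pred}, $N$ does not contain $\infty$. It is closed under doubling because $t\vdash2t$, and downward closed because $b\vdash a$ on the set of pairs $a\leq b$. It has a nonzero element by Lemma \ref{pred}(\ref{p4}), since $\inf\bbQ_{>0}=0$. Every $[r]=[r']$ is the inverse image of $N$ under $\ns r'$, so Proposition \ref{quot} gives $T\cong\mathrm{Cone}_N$. The statement about points is Theorem \ref{universal}.
\end{proof}

We turn to the {\em coherent subtoposes} of $\Lip$, that is, the toposes of sheaves for the finer topologies on $\Site$ which are generated by finite families. To distinguish `finite but unbounded' from `infinite', let $L$ be the chain $[0,\infty]$ with one new element $\infty^-$, lying above all real numbers and below $\infty$. Positive multiples of $\infty^-$ are $\infty^-$.

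\begin{definition}
A {\em control} is a monotone function $\omega\colon L\to L$ such that $\omega(t)\geq t$ for all $t$, $\omega(t)=\inf_{t'>t}\omega(t')$ for all real $t$, and $\omega(\infty^-)=\sup_{t\ \mathrm{real}}\omega(t)$. A {\em control monoid} is a set $\Omega$ of controls which contains $t\mapsto2t$, is closed under composition, and contains every control that lies below one of its members. For $r,s\colon I\to[0,\infty]$ we write $r\vdash_\Omega s$ if $s\leq\omega\circ r$ for some $\omega\in\Omega$.
\end{definition}
The composite of two controls is a control which bounds both, so $\vdash_\Omega$ is a preorder containing $\vdash$, in which $r+s$ is an infimum of $r$ and $s$. Controls preserve infima, so $f\vdash_\Omega g$ implies $\exists_pf\vdash_\Omega\exists_pg$.

We present a finite family of morphisms into $(I,r)$ by its disjoint union $p\colon(J,f)\to(I,r)$, and call it an {\em $\Omega$-cover} if $r\vdash_\Omega\exists_pf$. These families form a pretopology. Indeed, pulling back along $(K,g)\to(I,r)$ replaces $\exists_pf$ by $g+\exists_pf$, and closure under composition follows from the last remark. By Lemma \ref{image} and Proposition \ref{gen}, every cover is an $\Omega$-cover. The sheaves for the $\Omega$-covers thus form a coherent subtopos $\Lip_\Omega$ of $\Lip$.

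\begin{theorem}\label{sub}
The assignment $\Omega\mapsto\Lip_\Omega$ is an order-reversing bijection between the control monoids and the coherent subtoposes of $\Lip$.
\end{theorem}
\begin{proof}
Each subtopos carries a realisation, obtained by sheafifying $\wt\bbA$. For functions on a countable set, write $r\Vdash s$ if $[r]\subseteq[s]$ holds there. By Lemma \ref{image}, a finite family covers in the subtopos exactly when $r\Vdash\exists_pf$. Hence a coherent subtopos is determined by its relation $\Vdash$.

In $\Lip_\Omega$ we have $r\Vdash s$ if and only if some $\Omega$-cover factors through $(I,r+s)\to(I,r)$. In that case $r\vdash_\Omega\exists_pf\vdash s$; conversely, if $r\vdash_\Omega s$, this morphism is itself an $\Omega$-cover. So $\Vdash$ is $\vdash_\Omega$. This relation determines $\Omega$. For, given a control $\omega$, let $r,s$ be the projections of $\{(a,b)\in\bbQ_{\geq0}\times D\mid b\leq\omega(a)\}$. A control $\omega'$ satisfies $s\leq\omega'\circ r$ if and only if $\omega\leq\omega'$ on the rationals, hence everywhere. So $\omega\in\Omega$ if and only if $r\vdash_\Omega s$. This proves injectivity.

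Now take any coherent subtopos, and let $\Omega$ consist of the controls $\omega$ for which $s\leq\omega\circ r$ always implies $r\Vdash s$. This set is downward closed and contains $t\mapsto2t$. If $\omega,\omega'\in\Omega$ and $s\leq\omega\circ\omega'\circ r$, there is a $t\colon I\to[0,\infty]$ with $t\leq\omega'\circ r$ and $s\leq\omega\circ t$. Namely, take $t(i)=\omega'(r(i))$ unless this is $\infty^-$, in which case a sufficiently large real number will do. Thus $r\Vdash t\Vdash s$, and $\Omega$ is a control monoid.

It remains to prove that $r\Vdash s$ implies $r\vdash_\Omega s$. For real $t$ put, in $L$,
$$\omega_0(t)=\sup\big(\{t\}\cup\{s(i)\mid r(i)\leq t\}\big),\qquad\omega(t)=\inf_{t'>t}\omega_0(t').$$
This extends uniquely to a control, and $s\leq\omega\circ r$. To see that $\omega\in\Omega$, let $a,b\colon K\to[0,\infty]$ satisfy $b\leq\omega\circ a$. We prove $a\Vdash b$ on each part of a finite partition of $K$.

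Where $b\leq2a$ there is nothing to prove. Where $b>2a>0$, we have $b(k)\leq\omega_0(2a(k))$. So we can choose $\sigma k\in I$ with $r(\sigma k)\leq2a(k)$ and $b(k)\leq2s(\sigma k)$. This is possible also when $b(k)=\infty$, because a supremum in $L$ which equals $\infty$ is attained. Then
$$a\vdash r\circ\sigma\Vdash s\circ\sigma\vdash b.$$
On the remaining part $K_0$ we have $a=0$. Put $a_1(k,n)=2^{-n}$ on $K_0\times\bbN$. Then $b\leq\omega\circ a_1$ and $a_1>0$, so $a_1\Vdash b$ by the cases already treated. Taking images along the projection to $K_0$ gives $a\Vdash b$.
\end{proof}

If $\omega(0)=\infty$ for some $\omega\in\Omega$, then $\Lip_\Omega$ is the degenerate topos; otherwise we call $\Omega$ {\em proper}. A function $F\colon X\to Y$ between metric spaces is {\em $\Omega$-controlled} if $d(Fx,Fx')\leq\omega(d(x,x'))$ for some $\omega\in\Omega$ and all $x,x'$. Two functions $F,G$ are {\em $\Omega$-close} if $d(Fx,Gx)\leq\omega(0)$ for some $\omega\in\Omega$ and all $x$. We keep the notation $\wt X$ for the image of $X$ in $\Lip_\Omega$.

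\begin{theorem}\label{controlled}
Let $\Omega$ be a proper control monoid, $X$ a separable metric space and $Y$ a complete metric space. The morphisms $\wt X\to\wt Y$ in $\Lip_\Omega$ correspond bijectively to the $\Omega$-controlled maps $X\to Y$ modulo $\Omega$-closeness.
\end{theorem}
\begin{proof}
Define $P_\Omega Y$ like $PY$, with $\vdash_\Omega$ in place of $\vdash$. It is separated for the $\Omega$-covers, because $f\vdash_\Omega d(x,y)$ on a cover gives $r\vdash_\Omega\exists_pf\vdash_\Omega d(x,y)$. The surjection $PY\to P_\Omega Y$ is locally injective, by means of the covers $(I,r+d(x,y))\to(I,r)$. So $\wt Y$ is the sheaf associated to $P_\Omega Y$.

We claim that $P_\Omega Y(I,0)=\wt Y(I,0)$. As in Proposition \ref{glue}, a section is given by an $\Omega$-cover $p\colon(J,f)\to(I,0)$ and a function $y\colon J\to Y$ such that, for a single $\omega\in\Omega$,
$$m:=\exists_pf\leq\omega(0),\qquad d(yj,yj')\leq\omega\big(f(j)+f(j')\big)\ \mbox{ whenever }pj=pj'.$$
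Each $m(i)$ is finite since $\Omega$ is proper. If $\omega(m(i))>0$, choose $j$ over $i$ with $f(j)\leq2\omega(m(i))$, and put $zi=yj$. Then $d(zi,yj')\leq\omega(4\omega(f(j')))$ for all $j'$ over $i$. If $\omega(m(i))=0$, then $m(i)=\omega(0)=0$. Choose $j_n$ over $i$ with $f(j_n)\to0$. The sequence $(yj_n)_n$ is Cauchy, and by right continuity of $\omega$ its limit $zi$ satisfies $d(zi,yj')\leq\omega(f(j'))$. Hence $z$ agrees with the given section on the cover, which proves the claim.

For countable $X$, the coequaliser \eqref{coeq} now identifies the morphisms $\wt X\to\wt Y$ with the elements of $P_\Omega Y(X,0)$ whose two restrictions to $(X\times X,d)$ agree. This is the statement of the theorem.

In general, let $X'\subseteq X$ be countable and dense, so that $\wt{X'}\cong\wt X$. A map on $X'$ with control $\omega$ extends to an $\Omega$-controlled map on $X$. If $\omega(0)=0$, use uniform continuity; otherwise compose it with a retraction $X\to X'$ which moves points by at most $\min(1,\omega(0))$. If two maps on $X$ have control $\omega$ and are within $\omega(0)$ of each other on $X'$, they are within $3\omega(0)$ of each other on $X$. So restriction to $X'$ is bijective on closeness classes.
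\end{proof}

To finish, we show that these sheaves retain the topology of a space. The result is analogous to a theorem of Dyckhoff [1976] for sheaves on compact Hausdorff spaces.

\begin{theorem}\label{coh}
Let $\Omega$ be the monoid of all controls with $\omega(0)=0$. For a compact metric space $X$ and an abelian group $G$, the cohomology $H^n(\wt X;G)$ in $\Lip_\Omega$ with constant coefficients is isomorphic to the Alexander--Spanier cohomology of $X$ with coefficients in $G$.
\end{theorem}
\begin{proof}
Let $(I,r)$ be an object with $r>0$ everywhere, and let $p\colon(J,f)\to(I,r)$ be an $\Omega$-cover, with $\exists_pf\leq\omega\circ r$. Choose $\delta>0$ with $\omega(\delta)$ real. On $I'=\{r\leq\delta\}$ there is a section $\sigma$ of $p$ with $f\circ\sigma\leq2\omega\circ r$. The monomorphism $(I',r+f\circ\sigma)\to(I,r)$ is an $\Omega$-cover, hence invertible in $\Lip_\Omega$, and it factors through $p$. This has two consequences. First, taking sections over $(I,r)$ is exact. Second, every section of the constant sheaf $G$ over $(I,r)$ is given by a function $I\to G$ with finite image. Two such functions give the same section exactly when the empty family covers the set where they differ, that is, when they agree on $\{r<\varepsilon\}$ for some $\varepsilon>0$.

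Let $X'\subseteq X$ be countable and dense, and put $I=X'\times\bbN$ and $r(x,n)=2^{-n}$. The morphism $[r]\to\wt X$ is an epimorphism, by Lemma \ref{pred}(\ref{p4}) and density. By the same lemma its $(k+1)$-fold fibre power is $[r_k]$, where $r_k>0$ is the function on $I^{k+1}$ giving the maximum of the values of $r$ and of the diameter of the underlying points. These objects have no higher cohomology, so the \v{C}ech complex of the epimorphism computes $H^*(\wt X;G)$. That complex is
$$\mathrm{colim}_{\varepsilon\to0}\ C^*_{\mathrm{fin}}(K_\varepsilon).$$
Here $K_\varepsilon$ is the simplicial complex with vertex set $\{r<\varepsilon\}$ whose simplices are the finite sets of diameter less than $\varepsilon$, and $C^*_{\mathrm{fin}}$ denotes ordered cochains with finite image. By Lebesgue's covering lemma, the Alexander--Spanier complex is $\mathrm{colim}_{\varepsilon\to0}\,C^*(R_\varepsilon)$, where $R_\varepsilon$ is defined in the same way on the vertex set $X$.

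By compactness, there are simplicial maps $K_\varepsilon\to R_{3\varepsilon}$ and $R_\varepsilon\to K_{3\varepsilon}$ with finite image, which move each underlying point by less than $\varepsilon$ into a finite subset of $X'$. They induce maps $C^*(R_{3\varepsilon})\to C^*_{\mathrm{fin}}(K_\varepsilon)$ and $C^*_{\mathrm{fin}}(K_{3\varepsilon})\to C^*(R_\varepsilon)$. The maps chosen for $\varepsilon$ and for a smaller value are contiguous on their common domain, and the two composites are contiguous to the inclusions $K_\varepsilon\subseteq K_{9\varepsilon}$ and $R_\varepsilon\subseteq R_{9\varepsilon}$. The prism homotopy between contiguous maps is, in each degree, a finite signed sum of substitutions, so it preserves cochains with finite image. We therefore obtain inverse isomorphisms between the cohomologies of the two colimits.
\end{proof}

\section{Examples}\label{S6}

\begin{example}[Five metric geometries]
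Theorem \ref{controlled} specialises as follows. The conditions concern real $t$, and the constants $C,\alpha>0$ may depend on $\omega$.
\begin{center}
\begin{tabular}{ll}
condition defining $\Omega$ & morphisms $\wt X\to\wt Y$ in $\Lip_\Omega$\\ \hline
$\omega(t)\leq Ct$ & Lipschitz maps\\
$\omega(t)\leq t^\alpha$ near $0$ & maps which are H\"older at small distances\\
$\omega(0)=0$ & uniformly continuous maps\\
$\omega(t)\leq Ct+C$ & coarsely Lipschitz maps, up to bounded distance\\
$\omega(t)$ is real & bornologous maps, up to bounded distance
\end{tabular}
\end{center}
The first topos is $\Lip$ itself. Two separable metric spaces are isomorphic in the fourth if and only if they are quasi-isometric, and in the fifth if and only if they are coarsely equivalent. Thus passing from a space to its quasi-isometry type is a sheafification too.
\end{example}

\begin{example}[Locales]
A locale is Cauchy-bilateral, and its Lipschitz maps between symmetric categories are just functors. For the two-element locale and $\kappa=\aleph_0$, the object $(I,e)$ is covered by the subset on which $e=1$. The Lipschitz topos is then the topos of sheaves on countable sets for finite covers, which is Lawvere's bornological topos.
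\end{example}

\begin{example}[Triangular norms and probabilistic metric spaces]
If $\V$ is a chain, then $u_iu_j\leq u_i^2\vee u_j^2$, so $\V$ is Cauchy-bilateral. Corollary \ref{full} thus applies to fuzzy equivalence relations for every left continuous triangular norm $*$. It applies also to probabilistic metric spaces, whose base is the quantale of distance distribution functions under convolution with respect to $*$. There $\bigvee_iu_i=1$ means that $\sup_iu_i(t)=1$ for all $t>0$. This property passes to squares, because $u_i^2(t)\geq u_i(t/2)*u_i(t/2)$. In both cases one may take $\kappa=\aleph_0$.
\end{example}

\begin{example}[A quantale with only degenerate realisations]
Let $\V$ consist of those upward closed sets of nonempty clopen subsets of Cantor space which have no minimal member. Suprema are unions. Let $UW$ consist of the clopen sets containing $a\cup b$ for some disjoint $a\in U$ and $b\in W$. This is a commutative integral quantale. The elements $u_a=\{b\mid b\supsetneq a\}$, for $a$ nonempty and clopen, have supremum $1$, but $u_a^2=0$. So $\V$ is not Cauchy-bilateral. The last step in the proof of Theorem \ref{main} even gives $[0]=1$, so only the degenerate topos carries a realisation.
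\end{example}

\begin{example}[Commutativity is needed]
Take the path algebra over a field of the quiver $1\rightleftarrows2$, modulo all paths of length two. Its two-sided ideals form an integral quantale, with the involution that reverses arrows. The two maximal ideals $a$ and $b$ are idempotent and fixed by the involution. If $\bigvee_ig_if_i=1$, then for each maximal ideal some $f_i$ and $g_i$ both lie outside it, and so does $(g_i\wedge f_i^{\mathsf o})(g_i^{\mathsf o}\wedge f_i)$. The quantale is thus Cauchy-bilateral in the sense of [Heymans and Stubbe, 2011].

The ideal $c=a\wedge b$ satisfies $c^2=0$. Let $\bbB$ be the set $\{1,2\}$, and let $\bbA$ have the same objects with $\bbA(1,2)=\bbA(2,1)=c$. The argument of Lemma \ref{pred} still gives $[c]=[c^2]$, so every realisation inverts $\bbB\to\bbA$. Now $\phi=\phi^*=(a,b)$ is a Cauchy presheaf on $\bbA$. If it came from a Cauchy presheaf $\psi$ on $\bbB$, then $\psi$ and $\psi^*$ would lie below $(a,b)$. All ideals strictly below $a$ or $b$ lie in $c$, so the unit inequality would force $\psi=\psi^*=(a,b)$. This is impossible, since $\psi(1)\psi^*(2)=ab\neq0=\bbB(1,2)$. Hence no realisation computes Cauchy completion over this base.
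\end{example}

\section*{References}

\begin{list}{}{\leftmargin=2em\itemindent=-2em\itemsep=0pt}
\item R. Betti and R.F.C. Walters [1982], The symmetry of the Cauchy-completion of a category, {\em Lecture Notes in Math.} 962, 8--12.
\item F. Dagnino and F. Pasquali [2024], Cauchy-completions and the rule of unique choice in relational doctrines, arXiv:2402.19266.
\item L. van den Dries and A.J. Wilkie [1984], Gromov's theorem on groups of polynomial growth and elementary logic, {\em J. Algebra} 89, 349--374.
\item R. Dyckhoff [1976], Categorical methods in dimension theory, {\em Lecture Notes in Math.} 540.
\item L. Espa\~nol and L. Lamb\'an [2002], On bornologies, locales and toposes of $M$-sets, {\em J. Pure Appl. Algebra} 176.
\item D. Figueroa and B. van den Berg [2021], A topos for continuous logic, arXiv:2107.10543.
\item J. Guti\'errez Garc\'{\i}a and U. H\"ohle [2025], Quantaloid-enriched categories: factorization, weak classifiers, and symmetry, arXiv:2510.10162.
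\item H. Heymans and I. Stubbe [2011], Symmetry and Cauchy completion of quantaloid-enriched categories, {\em Theory Appl. Categ.} 25, 276--294.
\item H. Heymans and I. Stubbe [2012], Grothendieck quantaloids for allegories of enriched categories, arXiv:1206.5975.
\item D. Hofmann and W. Tholen [2010], Lawvere completion and separation via closure, {\em Appl. Categ. Structures} 18, 259--287.
\item X. Hu and L. Shen [2025], $\mathsf{Q}$-Set is not generally a topos, {\em Fuzzy Sets and Systems}.
\item P.T. Johnstone [2002], {\em Sketches of an elephant}, Oxford University Press.
\item A. Kock and C.J. Mikkelsen [1974], Topos-theoretic factorization of non-standard extensions, {\em Lecture Notes in Math.} 369.
\item F.W. Lawvere [1973], Metric spaces, generalized logic and closed categories, {\em Rend. Sem. Mat. Fis. Milano} 43, 135--166.
\item S. Mac Lane and I. Moerdijk [1992], {\em Sheaves in geometry and logic}, Springer.
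\item I. Stubbe [2005], Categorical structures enriched in a quantaloid: categories, distributors and functors, {\em Theory Appl. Categ.} 14, 1--45.
\item I. Stubbe [2026], On symmetric adjoint distributors, Cauchy-bilateral quantaloids, and a distributive law, arXiv:2612.01402.
\item R.F.C. Walters [1981], Sheaves and Cauchy-complete categories, {\em Cahiers Topologie G\'eom. Diff\'erentielle} 22, 283--286.
\item R.F.C. Walters [1982], Sheaves on sites as Cauchy-complete categories, {\em J. Pure Appl. Algebra} 24, 95--102.
\end{list}

\end{document}
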